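\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\bb}{\mathfrak b}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Orbifold points on the gothic and arabesque Teichm\"uller curves}
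\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Five infinite series of primitive Teichm\"uller curves of fixed genus are known. Mukamel counted the orbifold points on the first, and Torres-Teigell and Zachhuber on the next two. We give closed class number formulas for the number and type of orbifold points on the remaining two, the gothic curves $G_D$ and the arabesque curves $A_D$. For non-square $D$ we also count the points on each of the subcurves $G_D(\bb)$ of M\"oller and Torres-Teigell.
\end{abstract}

\section{Introduction}

\subsection{Previous results}

The known infinite series of primitive Teichm\"uller curves in a fixed genus are the Weierstrass curves $W_D$ in genus two, the Prym curves $W_D(4)$ and $W_D(6)$ in genus three and four, the gothic curves $G_D$ \cite{MMW}, and the arabesque curves $A_D$, which come from the $(1,1,2,8)$ quadrilateral \cite{EMMW}. See \cite{Mc} for a survey. Each series is indexed by discriminants $D>0$, $D\equiv0,1 \bmod 4$. The following is known about orbifold points.
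\begin{itemize}
\item Mukamel \cite{Mu} proved that for $D>8$ all orbifold points of $W_D$ have order two. He counted them by class numbers and sorted them by component.
\item Torres-Teigell and Zachhuber counted the orbifold points of $W_D(4)$ for non-square $D$ \cite{TZ3}, and those of $W_D(6)$ \cite{TZ4}.
\item Jeffreys and Matheus \cite{JM} treated square discriminants in genus three. They also extended Mukamel's formula to the arithmetic curves $W_{d^2}[n]$ coming from $\Omega\mathcal M_2(1,1)$.
\item M\"oller and Torres-Teigell \cite{MT} split $G_D$, for non-square $D$, into subcurves $G_D(\bb)$ and computed their Euler characteristics. They showed that $G_{12}$ is the $(3,6,\infty)$ orbifold. Other individual Veech groups can be computed by the algorithm of \cite{Mu2}.
\end{itemize}
To my knowledge, no general count of orbifold points was known for $G_D$ or $A_D$. We give one for both, so that Mukamel's theorem now extends to all five series.

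\subsection{Definitions}

A \emph{gothic structure} on $(X,\omega)\in\Omega\mathcal M_4(2,2,2)$ consists of the following \cite{MMW,MT}:
\begin{itemize}
\item an involution $J$ with $J^*\omega=-\omega$ and six fixed points, among them the zeros of $\omega$;
\item a degree three map $\pi:X\to B$ to a genus one curve, taken up to isomorphism of $B$, which intertwines $J$ with an involution of $B$ and sends the three zeros to one point.
\end{itemize}
Let $P\subset\Jac X$ be the abelian surface complementary to the images of $X/J$ and $B$. Its polarization has type $(1,6)$ \cite[\S3]{MT}.

Let $(X,\omega)\in\Omega\mathcal M_4(3,3)$ have zeros $z_1,z_2$ with $3z_1\sim3z_2$. An \emph{arabesque structure} on it is an involution $J$ with $J^*\omega=-\omega$ and exactly two fixed points. In this case $P$ is the Prym variety of $J$, whose polarization has type $(2,2)$ \cite[Ch.~12]{BL}. We check in Lemma~\ref{lem:EMMW} that the arabesque forms are exactly the $(1,1,2,8)$ locus of \cite{EMMW}.

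The curve $G_D$, respectively $A_D$, parametrizes the gothic, respectively arabesque, forms up to scale $(X,[\omega])$ for which $\omega$ is an eigenform for proper real multiplication on $P$ by the order $\OO_D$ of discriminant $D$. It is a finite union of Teichm\"uller curves. We normalize real multiplication so that $\sqrt D$ acts on $\omega$ by the positive square root.

The automorphisms of $(X,[\omega])$ multiply $\omega$ by roots of unity. As in \cite{Mu}, the \emph{orbifold order} is the order of the resulting subgroup of $\C^*/\{\pm1\}$, and $e_j$ denotes the number of points of order $j$. We regard the gothic or arabesque structure as part of the data, so automorphisms must preserve it. This convention can matter only when $D$ is a square at most $81$. For all other $D$ the structure is unique (Lemma~\ref{lem:unique}).

The ideals of norm $6$ in $\OO_D$ are $\bb_r=\bigl(6,\frac{r+\sqrt D}2\bigr)$, where $r\in\Z/12$ and $r^2\equiv D\bmod 24$. In terms of Kronecker symbols, their number is
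\[
k(D)=\Bigl(1+\Bigl(\frac D2\Bigr)\Bigr)\Bigl(1+\Bigl(\frac D3\Bigr)\Bigr).
\]
The subcurve $G_D(\bb)\subset G_D$ consists of the points at which $\bb$ is the annihilator of the kernel of the polarization of $P$.

Let $h(-n)$ be the class number of $\OO_{-n}$, and put $\tilde h(-n)=2h(-n)/|\OO_{-n}^\times|$. Thus $\tilde h(-n)=h(-n)$ for $n>4$.

\subsection{New results}

Define
\[
m_2(D)=\begin{cases}
\frac12h(-D)& D\equiv4,8\bmod16,\ \ 9\nmid D,\\
h(-D/4)& D\equiv12\bmod32,\ \ 9\nmid D,\\
0&\text{otherwise.}
\end{cases}
\]
Put $m_3(D)=0$ if $D\equiv0,4\bmod16$. For all other $D$, put
\[
m_3(D)=\begin{cases}
\frac14h(-3D)&3\nmid D,\\
3h(-D/3)&D\equiv3\bmod9,\\
h(-D/3)&D\equiv6\bmod9\ \text{ or }\ D\equiv0\bmod27,\\
\frac32h(-D/3)&D\equiv9\bmod27,\\
2h(-D/3)&D\equiv18\bmod27.
\end{cases}
\]

\begin{main}\label{A}
Let $D>12$ be a discriminant, square or not. Every orbifold point of $G_D$ has order two or three, and
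\[
e_2(G_D)=k(D)\,m_2(D),\qquad e_3(G_D)=k(D)\,m_3(D).
\]
\end{main}

\begin{main}\label{B}
If $D>12$ is not a square, then $e_2(G_D(\bb))=m_2(D)$ and $e_3(G_D(\bb))=m_3(D)$ for every ideal $\bb\subset\OO_D$ of norm $6$.
\end{main}

\begin{main}\label{C}
Let $D>4$ be a discriminant, square or not. Every orbifold point of $A_D$ has order three, and
\[
e_3(A_D)=\begin{cases}
h(-3D)&3\nmid D,\\
2\tilde h(-D/3)&D\equiv3\bmod9,\\
0&D\equiv0,6\bmod9.
\end{cases}
\]
\end{main}

In particular, for $D>12$ with $k(D)\neq0$, the curve $G_D$ has no orbifold points exactly when $16\mid D$ or $D\equiv36\bmod144$. The first non-square cases are as follows.
\[
\begin{array}{c|ccccccccccccccc}
D&24&28&33&40&48&52&57&60&72&73&76&84&88&96&97\\\hline
k&1&2&2&2&1&2&2&1&1&4&2&1&2&1&4\\
m_2&1&0&0&1&0&1&0&0&0&0&1&2&1&0&0\\
m_3&1&1&1&1&0&0&3&2&4&1&1&0&2&0&1
\end{array}
\]
We do not study cusps or connected components, so we do not obtain the genus.

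\paragraph{Method.}
As in \cite{Mu,TZ3,TZ4}, we find the families of forms with extra symmetry and count the eigenforms in each. Here there are four families (\S\S2--3). We show that each is uniformized by a triangle group, and that its eigenforms correspond to primitive vectors in a ternary lattice (\S\S4--5). Reduction theory identifies the lattices without any period matrix computation (\S6). Eichler's embedding formula and a comparison of areas then give the counts (\S\S7--8).

Throughout, $\rho=e^{2\pi i/3}$ and $\theta=\sqrt{-3}$.

\section{Equations}

Both loci are described by the following equations, which are in the spirit of the dihedral constructions of \cite{EMMW}:
\begin{equation}\label{eq}
y^2=f(t),\qquad x^3-c(t)x=\ell(t)y,\qquad
\omega=\frac{dt}{y\,(3x^2-c)},\qquad J(t,x,y)=(t,-x,-y).
\end{equation}
Here $c$ is a polynomial of degree at most one, and we are in one of two cases.
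\begin{itemize}
\item[(G)] $f$ is a squarefree cubic and $\ell=1$. The data are \emph{admissible} if $\delta=4c^3-27f$ is also a squarefree cubic.
\item[(A)] $f=t^2-1$ and $\deg\ell=1$. The data are \emph{admissible} if the affine curve \eqref{eq} is smooth.
\end{itemize}
In both cases let $B$ be the completion of $y^2=f(t)$, and let $\pi=(t,y)$. Write $Z$ for the reduced zero divisor of $\omega$. Write $\Omega(P)$ for the space of holomorphic forms on $X$ that vanish on the complement of $P$ in $\Jac X$.

\begin{prop}\label{prop:normal}
\textup{(a)} Admissible data define a gothic form in case \textup{(G)} and an arabesque form in case \textup{(A)}.

\textup{(b)} Up to scale, every gothic or arabesque form arises from admissible data. The form and its structure determine $x$ and $y$ up to scalars, and $t$ up to an affine substitution.

\textup{(c)} $\Omega(P)$ is spanned by $\omega$ and $t\omega$.
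\end{prop}

\begin{proof}
In case (G) the affine curve is the plane curve $F=(x^3-cx)^2-f=0$. We have $F_x=2y(3x^2-c)$ and $F_t=-2c'xy-f'$. There are no singular points with $y=0$, since $f$ is squarefree. The points with $3x^2=c$ project onto the set of roots of $\delta$, and at these points $F_t=\delta'/27$. So the affine curve is smooth if and only if $\delta$ is squarefree.

(a) On a smooth affine curve \eqref{eq}, the form $\omega$ is a constant multiple of the Poincar\'e residue. It therefore has no zeros or poles there.

In case (G) the curve is irreducible. Otherwise some root $x$ would be a function on $B$ with at most one simple pole, hence a constant, and $y$ would be a polynomial in $t$. Let $f_3$ and $c_1$ be the coefficients of $t^3$ in $f$ and of $t$ in $c$. Over $t=\infty$, the $J$-invariant function $\xi=xt/y$ satisfies $f_3\xi^3-c_1\xi=1$. This equation has three distinct roots because $\deg\delta=3$. So there are three points at infinity, each fixed by $J$, and $3x^2-c$ has a double pole at each. Thus $\omega$ has three double zeros, all in one fibre of $\pi$. The other fixed points of $J$ are the three points with $x=y=0$.

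In case (A), $B$ has two points at infinity. At each, $\ell y$ has a double pole and $c$ has at most a simple pole. Hence $\pi$ is totally ramified over both, at points $z_1,z_2$ where $x$ has a double pole. So the curve is irreducible and $\omega$ has divisor $3z_1+3z_2$. The function $t+y$ has divisor $\pm3(z_1-z_2)$. The involution $J$ exchanges $z_1,z_2$ and fixes only the points $(\pm1,0,0)$.

(b) Let $(X,\omega)$ be gothic, and take $O=\pi(Z)$ as the origin of $B$. Then $\pi^*O=Z$. The involution of $B$ fixes $O$ and is nontrivial, since $\deg\pi$ is odd. So it is $y\mapsto-y$ in a Weierstrass model $y^2=f(t)$.

The curve $X/J$ has genus one. Let $\eta$ be the pullback of a nonzero holomorphic form on it, and put $x=\eta/\omega$. This function is odd under $J$ and has polar divisor $Z$. It is not a function on $B$, where it would have a single simple pole. Its minimal polynomial $x^3+a_1x^2+a_2x+a_3$ over $\C(B)$ has $a_j\in H^0(B,jO)$ of parity $(-1)^j$. Therefore $a_1=0$, $a_2=-c(t)$, and $a_3$ is a nonzero multiple of $y$. Rescaling $y$ gives the equations in \eqref{eq}.

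Let $(X,\omega)$ be arabesque. An anti-invariant form has even order at a fixed point, so $J$ exchanges $z_1$ and $z_2$. Choose $g$ with divisor $3z_1-3z_2$, scaled so that $g\circ J=1/g$. Put $t=(g+g^{-1})/2$ and $y=(g-g^{-1})/2$.

A genus four curve with a degree three function is not hyperelliptic. Hence $h^0(2Z)=h^0(K_X-Z)=2$. The trace to $\C(g)$ of a function in $H^0(2Z)$ has no poles, so it is constant. Let $x$ span the line of functions of trace zero. This line is $J$-invariant and $X$ is not hyperelliptic, so $x$ has polar divisor $2Z$. The forms $\omega,t\omega,y\omega,x\omega$ are a basis of the holomorphic forms. Since $X/J$ has genus two, $x$ is odd. The coefficient $a_j$ of its minimal polynomial has parity $(-1)^j$ and poles of order at most $2j/3$ at $g=0,\infty$, with equality for $j=3$. This again gives the equations in \eqref{eq}.

In either case let $\mathcal R$ be the ramification divisor of $\pi$ on $X\setminus Z$. It has degree $6$ in case (G) and $8$ in case (A). On $X\setminus Z$, the divisor of $3x^2-c$ is $\mathcal R$ plus the conductor of the affine model. Its polar divisor is at most $2Z$, respectively $4Z$, which also has degree $6$, respectively $8$. So the conductor is trivial and the bound on the poles is attained. It follows that the affine model is smooth, and that the form in \eqref{eq} has the same divisor as $\omega$. In case (G), $-\delta$ is the norm of $3x^2-c$. It has a pole of order $6$ at $O$, so $\deg\delta=3$.

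In any admissible model, the functions $t,x,y$ have the intrinsic descriptions just given. This proves the uniqueness statement.

(c) The forms $\omega$ and $t\omega$ are holomorphic and anti-invariant. They have trace zero to $B$, by Euler's identity $\Tr\bigl(1/(3x^2-c)\bigr)=0$.
\end{proof}

The $(1,1,2,8)$ locus is the smallest closed $\mathrm{GL}_2^+(\R)$-invariant subset of the stratum containing the cyclic forms $(t-b_1)^{-5/6}(t-b_2)^{-5/6}(t-b_3)^{-2/3}dt$. It is a variety of dimension four \cite{EMMW}.

\begin{lem}\label{lem:EMMW}
The set $\Omega A$ of arabesque forms is the $(1,1,2,8)$ locus.
\end{lem}

\begin{proof}
The defining conditions of $\Omega A$ are closed in the stratum. Rescaling $x$ rescales $\omega$. So by Proposition~\ref{prop:normal}, $\Omega A$ is the finite-to-one image of the Zariski open set of admissible $(c,\ell)\in\C^4$. It is therefore an irreducible variety of dimension four. It contains the cyclic forms, as the case $c=0$.

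The periods of $\omega$ lie in the five-dimensional space $H^1(X,Z;\C)^-$. By Abel's theorem they satisfy an equation $3\int_{z_2}^{z_1}\omega=\int_\gamma\omega$, with $\gamma\in H_1(X,\Z)$ locally constant. By dimension, each local branch of $\Omega A$ is open in a subspace defined over $\Q$. Hence $\Omega A$ is $\mathrm{GL}_2^+(\R)$-invariant. It thus contains the $(1,1,2,8)$ locus, and equals it by dimension.
\end{proof}

\section{The four symmetric families}

We consider four families of admissible data, each with an automorphism $\phi$.
\[
\begin{array}{c|l|c|c}
\text{family}&\text{data}&\phi(t,x,y)&\text{eigenvalues on }\omega,\ t\omega\\\hline
\F_2&\text{(G)}\ \ f=t^3+t,\ c=\kappa t&(-t,ix,-iy)&i,\ -i\\
\F_3&\text{(G)}\ \ f=t^3+1,\ c=\kappa&(\rho t,x,y)&\rho,\ \bar\rho\\
\CC_G&\text{(G)}\ \ c=0&(t,\rho x,y)&\rho,\ \rho\\
\CC_A&\text{(A)}\ \ c=0&(t,\rho x,y)&\rho,\ \rho
\end{array}
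\]
In $\F_2$ and $\F_3$ put $z=4\kappa^3/27$. Then $\delta/27$ equals $(z-1)t^3-t$, respectively $z-1-t^3$. So the data are admissible exactly when $z\neq1$.

In each of these two families, $z$ is a complete isomorphism invariant. Indeed, the substitution $x\mapsto\rho x$ multiplies $\kappa$ by a primitive cube root of unity. Conversely, by Proposition~\ref{prop:normal}(b), the function $4c^3/27f$ is an invariant up to affine changes of $t$. In $\F_2$, $z$ is its value at $\infty$. In $\F_3$, $z$ is its value at the barycentre of the roots of $f$.

A member of $\CC_G$ or $\CC_A$ is the same thing as a configuration of the three distinct roots of $f\ell$ up to affine maps, with the root of $\ell$ distinguished in $\CC_A$. Let $X_{12}$ be the form with $c=0$ and $f=t^3+t$. It belongs to both $\F_2$ and $\CC_G$.

\begin{prop}\label{prop:orders}
The gothic forms of orbifold order greater than one make up three disjoint sets:
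\begin{itemize}
\item the members of $\F_2$ with $\kappa\ne0$, which have order $2$;
\item the members of $\F_3$ with $\kappa\neq0$, which have order $3$;
\item the members of $\CC_G$, which have order $3$, except that $X_{12}$ has order $6$.
\end{itemize}
An arabesque form has order $3$ if it lies in $\CC_A$, and order $1$ otherwise.
\end{prop}

\begin{proof}
The automorphism group of a gothic form is finite and acts on $t$ by affine maps. We may assume that it fixes $t=0$. By Proposition~\ref{prop:normal}(b), it then consists of the maps
\[
(t,x,y)\mapsto(\alpha t,\gamma x,\gamma^3y)\quad\text{with}\quad c(\alpha t)=\gamma^2c(t),\quad f(\alpha t)=\gamma^6f(t).
\]
In particular $\gamma^6=\alpha^3$, and $\omega$ is multiplied by $\alpha\gamma^{-5}=\gamma/\alpha^2$. The numbers $\alpha$ form a group of rotations permuting the three roots of $f$. This group is trivial, or has order two, or has order three. In the last two cases we can rescale so that $f=t^3+t$, respectively $f=t^3+1$.

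Suppose $c=0$. Then all six solutions $\gamma$ occur for each $\alpha$, and $(\gamma/\alpha^2)^6=\alpha^{-9}$. So the orbifold order is $6$ if $\alpha=-1$ occurs, and $3$ otherwise.

Suppose $c\neq0$. Then $\gamma^2=\alpha^{\deg c}$. If $\alpha=1$, the multiplier of $\omega$ is $\pm1$. If $\alpha\ne1$, then $c$ is a monomial. For $\alpha=-1$, the equation $\gamma^6=-1$ forces $c=\kappa t$, and the multiplier is $\pm i$. For $\alpha$ of order three, the multiplier is $\pm\alpha$ if $c=\kappa$. If instead $c=\kappa t$, then $\gamma=\pm\alpha^2$ and the multiplier is $\pm1$.

An automorphism of an arabesque form is $(t,x,y)\mapsto(\pm t,\gamma x,\pm y)$ with $\gamma^3=\pm1$, for some choice of signs. It multiplies $\omega$ by $\pm\gamma^{-2}$, a sixth root of unity. If $c\ne0$, then also $\gamma^2=\pm1$, so the multiplier is $\pm1$.
\end{proof}

\section{Real multiplication}

Let $\Lambda=H_1(P,\Z)\subset H_1(X,\Z)$. Let $E$ be the intersection form on $\Lambda$ in the gothic case, and half of it in the arabesque case. Then $E$ has type $(1,N)$, with $N=6$ and $N=1$ respectively.

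Write $\Lambda_\R=S\oplus S^\perp$, where $S^\perp$ is the kernel of $\omega:\Lambda_\R\to\C$ and $S$ is its $E$-orthogonal complement. Both are complex lines in the tangent space of $P$. Let $\sigma_\omega$ be the map equal to $1$ on $S$ and $-1$ on $S^\perp$.

A self-adjoint endomorphism with eigenform $\omega$ preserves $S^\perp$ and $S$. A self-adjoint map of a symplectic plane is a scalar, so the endomorphism lies in
\[
\OO(\omega)=\End_\Z(\Lambda)\cap(\R+\R\sigma_\omega).
\]
Conversely, every element of $\OO(\omega)$ is holomorphic and self-adjoint, and has $\omega$ as an eigenform. The ring $\OO(\omega)$ is $\Z$ or a quadratic order. So the form lies on $G_D$ or $A_D$ if and only if $\OO(\omega)\cong\OO_D$. We then say that it has \emph{discriminant $D$}. Note that
\begin{equation}\label{eq:gap}
\text{if $T\in\OO(\omega)$ has eigenvalues $\lambda\neq\lambda'$, then $(\lambda-\lambda')^2=m^2D$ for an integer $m\geq1$.}
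\end{equation}

\begin{lem}\label{lem:unique}
If a gothic or arabesque form of discriminant $D$ carries a second structure, then $D=d^2$ with $d\le9$.
\end{lem}

\begin{proof}
Write $\Pi_V$ for the orthogonal projection of $H_1(X,\R)$ onto a complex subspace $V$. Suppose first that the two structures have different involutions $J\neq J'$. Then $\psi=JJ'$ fixes $\omega$ and each of its zeros.

In the gothic case, $\psi$ has order three and $\omega$ descends to a form without zeros on $X/\psi$. So $X/\psi$ is a torus and $1+\psi+\psi^2=3\Pi_S$. By \eqref{eq:gap}, $D$ is $1$ or $9$.

In the arabesque case, use the functions $g,x$ from the proof of Proposition~\ref{prop:normal}. Both involutions negate $x$. So $\psi$ fixes $x$ and multiplies $g$ by a constant other than $1$. It preserves $\ell y$, which has a nonzero $g^2$ term, so the constant is $-1$. Thus $\psi(t,x,y)=(-t,x,-y)$, which acts on $\Lambda$ as $\sigma_\omega$. So $D$ is $1$ or $4$.

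It remains to consider gothic structures $(J,\pi)\ne(J,\pi')$. Let $U,U'\subset H_1(X,\R)^-$ be the images of the transfer maps $\pi^*,\pi'^*$. The map $\pi$ has prime degree, so it does not factor through a nontrivial isogeny. It can therefore be recovered from $U$, as the map from $X$ to the quotient of $\Jac X$ by the complement of $U$. Hence $U\neq U'$.

Since $H_1(X,\R)^-=\Lambda_\R\oplus U$, we have
\[
(3-\pi^*\pi_*)\,\pi'^*\pi'_*=9\,\Pi_{\Lambda_\R}\Pi_{U'}.
\]
This integral map restricts to a self-adjoint endomorphism of $\Lambda$, which is nonzero because $U'\neq U$. It kills $S$, because $\omega$ vanishes on $U'$. Its other eigenvalue is then a rational algebraic integer in $(0,9]$. Now apply \eqref{eq:gap}.
\end{proof}

\paragraph{The ternary lattice of a family.}
Fix one of the four families. Write $\phi^*\omega=\zeta\omega$ with $\zeta\in\{i,\rho\}$, and let $R=\Z[\zeta]$. Letting $\zeta$ act as $\phi$ makes $\Lambda$ a free $R$-module of rank two. From now on $\Lambda_\R$ carries the resulting complex structure, for which $\omega$ is linear.

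There is a unique $R$-valued Hermitian form $H$ on $\Lambda$, linear in the second variable, with $E=\Im H/\Im\zeta$. The forms $E$ and $H$ have the same dual lattice $\Lambda^\vee$, so $|\det H|=N$. We have $H(v,v)=E(v,\phi v)$. By the Riemann relations, $H$ is positive on $S$. It is positive on $S^\perp$ if the second eigenvalue of $\phi$ on $\Omega(P)$ is $\zeta$, and negative if it is $\bar\zeta$. Hence
\begin{equation}\label{eq:det}
\det H=-6,\ -6,\ 6,\ 1\qquad\text{for }\F_2,\ \F_3,\ \CC_G,\ \CC_A,
\end{equation}
and $H$ is positive definite in the last two cases.

Let $\DD\subset\mathbb P\operatorname{Hom}_R(\Lambda,\C)$ be the set of $[\omega]$ such that $H$ is positive on $(\ker\omega)^\perp$. It is the whole Riemann sphere if $H$ is definite, and a round disc otherwise. Define
\[
L=\{2T-\operatorname{tr}T:\ T\in\End_R(\Lambda)\text{ self-adjoint}\},\qquad Q(v)=-\det v,
\]
with trace and determinant taken over $R$. This is a lattice of rank three, isomorphic to the group of self-adjoint $T$ modulo $\Z$. The unitary group $U(\Lambda)$ acts on it by conjugation.

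The map $[\omega]\mapsto\sigma_\omega$ identifies $\DD$ with the sphere $Q=1$ in $L_\R$ if $H$ is definite. Otherwise it identifies $\DD$ with one sheet of the hyperboloid $Q=1$. Every element of $\OO(\omega)$ is $R$-linear, and $Q(2T-\operatorname{tr}T)$ is the discriminant of $\Z[T]$. Therefore
\begin{equation}\label{eq:prim}
[\omega]\text{ has discriminant }D\iff\sqrt D\,\sigma_\omega\text{ is a primitive vector of }L.
\end{equation}
We use \eqref{eq:prim} to define the discriminant for all points of $\DD$ that lie on rational rays. Statement \eqref{eq:gap} holds for these points too.

\section{Uniformization}

Parallel transport, and the isomorphisms between members of a family described in \S3, commute with $\phi$. So each family has a multivalued period map from its set of isomorphism classes to $\DD$. Its monodromy group $\Gamma$ lies in $PU(\Lambda)$.

\begin{prop}\label{prop:unif}
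The group $\Gamma$ is the triangle group shown below. The period map identifies the set of isomorphism classes in the family with $\DD/\Gamma$ minus some of its three cone points.
\[
\begin{array}{c|cccc}
&\F_2&\F_3&\CC_G&\CC_A\\\hline
\Gamma&(3,4,4)&(3,6,6)&(2,3,3)&(2,2,3)\\
|\chi(\DD/\Gamma)|&1/6&1/3&1/6&1/3
\end{array}
\]
In $\F_2$ and $\F_3$, the cone point of order three is $z=0$. In $\CC_G$, the cone point of order two is $X_{12}$.
\end{prop}

\begin{proof}
We use Schwarz's theorem (see \cite{Y}). Take a hypergeometric equation with exponent differences $1/p_1,1/p_2,1/p_3$, where the $p_j\geq2$ are integers. The ratio of two independent solutions has the $(p_1,p_2,p_3)$ triangle group $\Gamma$ as its monodromy group. It induces an isomorphism $\mathbb P^1\to\Delta/\Gamma$ sending the singular points to the cone points. Here $\Delta$ is the sphere if $\sum1/p_j>1$, and a round disc if $\sum1/p_j<1$.

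If our period map is such a ratio, then $\Delta=\DD$. In the disc case this holds because $\Delta\subset\DD$, and the invariant circle $\partial\DD$ contains the limit set $\partial\Delta$. So it suffices to find the differential equations.

\emph{The families $\F_2$ and $\F_3$.} Expand
\[
\frac1{3x^2-c}=\frac1{2\pi i}\oint\frac{d\xi}{\xi^3-y-c\xi}
\]
in powers of $c$, integrating around the root $x$ close to $y^{1/3}$. This gives
\[
\frac1{3x^2-c}=\frac13\sum_{k\ge0}b_k\,c^k\,y^{-(2k+2)/3},\qquad b_k=\binom{(k-2)/3}{k}.
\]
The coefficients satisfy $b_2=0$ and $27(k+2)(k+3)\,b_{k+3}=(2k+2)(2k+5)\,b_k$.

Fix a cycle $\gamma$ on the curve $\kappa=0$ that avoids $y=0,\infty$, and transport it to small $\kappa$. Then
\[
\int_\gamma\omega=\frac13\sum_k b_kI_k\kappa^k,\qquad I_k=\int_\gamma(c/\kappa)^kf^{-s}\,dt,\qquad s=\frac{2k+5}6.
\]
Integrate the following exact forms over $\gamma$:
\begin{align*}
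d(t^{k+1}f^{-s})&=\bigl((k+1-s)\,t^kf^{-s}-2s\,t^{k+3}f^{-s-1}\bigr)dt&&\text{in }\F_2,\\
d(tf^{-s})&=\bigl((1-3s)f^{-s}+3sf^{-s-1}\bigr)dt&&\text{in }\F_3.
\end{align*}
We get $(2k+5)I_{k+3}=2(k+3\beta)I_k$, with $\beta=1/12$ for $\F_2$ and $\beta=1/2$ for $\F_3$. So $a_k=b_kI_k$ satisfies
\[
a_2=0,\qquad 27(k+2)(k+3)\,a_{k+3}=4(k+1)(k+3\beta)\,a_k.
\]
With $\vartheta=z\,d/dz$, this says that every period is annihilated by
\[
\vartheta(\vartheta-\tfrac13)-z(\vartheta+\tfrac13)(\vartheta+\beta).
\]
This is the equation of ${}_2F_1(\frac13,\beta;\frac23;z)$. It is irreducible, since none of $\frac13,\beta,\frac23-\beta$ is an integer. The periods span a nonzero monodromy-invariant space of solutions, so they span all solutions. The exponent differences at $0,1,\infty$ are $\frac13,|\frac13-\beta|,|\frac13-\beta|$. These are $(\frac13,\frac14,\frac14)$ for $\F_2$ and $(\frac13,\frac16,\frac16)$ for $\F_3$.

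\emph{The families $\CC_G$ and $\CC_A$.} Here $\omega=\frac13f^{-5/6}\ell^{-2/3}dt$. Move the roots of $f\ell$ to $0,1,\lambda$. Up to a common factor, the periods are the Euler integrals
\[
\int t^{-\mu_1}(t-1)^{-\mu_2}(t-\lambda)^{-\mu_3}dt,\qquad \mu=(\tfrac56,\tfrac56,\tfrac56)\ \text{ or }\ (\tfrac56,\tfrac56,\tfrac23).
\]
They satisfy a hypergeometric equation in $\lambda$ with exponent differences $|1-\mu_i-\mu_j|$. It is irreducible, since neither the $\mu_j$ nor their sum are integers. So the periods again span its solutions. The differences at $0,1,\infty$ are $(\frac23,\frac23,\frac23)$ for $\CC_G$ and $(\frac12,\frac12,\frac23)$ for $\CC_A$.

Isomorphism classes are the orbits of the anharmonic group $S_3$ for $\CC_G$, and of $\lambda\mapsto1-\lambda$ for $\CC_A$. The period map descends to the quotient line, and each local exponent is divided by the ramification index. For $\CC_G$ the resulting exponents are $\frac12,\frac13,\frac13$, at the images of $\lambda=\frac12,-\rho,\infty$. For $\CC_A$ they are $\frac12,\frac12,\frac13$, at the images of $\lambda=\frac12,0,\infty$. The descended map is locally injective elsewhere. Its Schwarzian derivative is therefore that of the hypergeometric equation with these exponent differences.
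\end{proof}

\section{The four lattices}

Let $\mathsf B=\{(a_1,a_2,a_3)\in\Z^3: a_1\equiv a_2\equiv a_3\bmod2\}$.

\begin{prop}\label{prop:lattices}
In a suitable basis, $H$ and $(L,Q)$ are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&H&L&Q\\\hline
\F_2&\sm{2&1+i\\1-i&-2}&\Z^3&4(a_1^2-3a_2^2-3a_3^2)\\
\F_3&\pm\diag(1,-6)&\Z\oplus\Z[\rho]&u^2-24|w|^2\\
\CC_G&\sm{3&\theta\\-\theta&3}&\mathsf B&3(a_1^2+a_2^2+a_3^2)\\
\CC_A&\diag(1,1)&\Z\oplus\Z[\rho]&u^2+4|w|^2
\end{array}
\]
\end{prop}

\begin{proof}
The number $6$ is not a norm from $\Q(i)$ or from $\Q(\rho)$. So by \eqref{eq:det}, $H$ is anisotropic in all four cases. Choose a basis whose first vector minimizes $|H(v,v)|$ among nonzero vectors, and reduce the second vector modulo the first. The Gram matrix $\sm{p&\eta\\\bar\eta&p'}$ then has $0<|p|\le|p'|$. Moreover $|\eta|^2\le p^2/2$ for $R=\Z[i]$, and $|\eta|^2\le p^2/3$ for $R=\Z[\rho]$. We may multiply $\eta$ by any unit.

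If $\det H=-6$, then $pp'<0$ and $|pp'|+|\eta|^2=6$. So $|p|\le2$.

For $\F_2$, consider the member $X_{12}$. Its automorphism $x\mapsto\rho x$ gives $g\in U(\Lambda)$ with $1+g+g^{-1}=0$. Hence $H(v,v)=-2\Re H(v,gv)$ is always even. This forces $|p|=|p'|=|\eta|^2=2$. After exchanging the basis vectors if necessary, we get the stated matrix.

For $\F_3$, the case $|p|=2$ forces $H=\pm\diag(2,-3)$. This form represents $\mp1$, contradicting minimality. So $|p|=1$ and $\eta=0$.

In the definite cases, $N=pp'-|\eta|^2\ge2p^2/3$. For $N=1$ this gives $\diag(1,1)$. For $N=6$ it gives $\diag(1,6)$, $\diag(2,3)$, or the stated matrix. In the first two lattices the shortest vector is unique up to units, so $U(\Lambda)$ is diagonal. This is impossible for $\CC_G$, because the $(2,3,3)$ triangle group is not abelian.

Now we compute $L$. It consists of the matrices $v=\sm{u&2w'\\2w&-u}$ with $u\in\Z+2R$ and $w,w'\in R$ such that $Hv$ is Hermitian. This last condition is equivalent to
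\[
pw'=\eta\Re u+p'\bar w,\qquad \Im(pu+2\eta w)=0.
\]
When it holds,
\[
Q(v)=\Re(u^2)+\frac4p\bigl(p'|w|^2+\Re u\cdot\Re(\eta w)\bigr).
\]
For $\F_3$ and $\CC_A$ we have $\eta=0$, and the result is immediate.

For $\F_2$ the solutions are $u=2k+2ni$ and $(1+i)w=2(m-ni)$, with $k,m,n\in\Z$. Then
\[
Q=4\bigl((k+m)^2-3m^2-3n^2\bigr).
\]
For $\CC_G$ the solutions are $u=3k+n\theta$ and $2w=-3n+m\theta$, with $m\equiv n\bmod2$. Then
\[
Q=3\bigl((m-k)^2+(k+n)^2+(k-n)^2\bigr),
\]
and the triple $(m-k,k+n,k-n)$ runs through $\mathsf B$.
\end{proof}

\begin{lem}\label{lem:cone}
The cone points of $\DD/\Gamma$ have discriminant at most $12$ in the three gothic families, and at most $4$ in $\CC_A$.
\end{lem}

\begin{proof}
At a cone point of order $p$, let $g\in U(\Lambda)$ induce the rotation through $2\pi/p$. Its eigenvalues $\alpha,\alpha'$ on $S,S^\perp$ have modulus one, and $|\alpha-\alpha'|=2\sin(\pi/p)$. For $\xi\in\{1,\zeta\}$, the map $\xi g+(\xi g)^{-1}$ lies in $\OO(\omega)$. Its eigenvalues differ by $2\Re\bigl(\xi(\alpha-\alpha')\bigr)$, which is nonzero for at least one $\xi$. By \eqref{eq:gap}, $D\le16\sin^2(\pi/p)$. This is at most $12$ for $p\ge3$. The only gothic cone point of order two is $X_{12}\in\CC_G$, which is also a cone point of order three in $\F_2$.

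For $\CC_A$, the group $U(\Lambda)$ consists of monomial matrices. Elements of projective order three are diagonal, so their fixed points have $D=1$. The three involutions in $\Gamma\cong S_3$ are conjugate. One of them is induced by the automorphism $(t,x,y)\mapsto(-t,x,-y)$ of the member $\ell=t$, which acts on $\Lambda$ as $\sigma_\omega$. So $\sigma_\omega$ is integral at every cone point of order two, and $D\le4$ there.
\end{proof}

\section{Counting}

\subsection{Densities}

Let $\Sigma\subset\DD$ be a finite union of orbits of a group $\Gamma'$ of conformal isometries commensurable with $\Gamma$. Define its \emph{density} by
\[
\operatorname{dens}\Sigma=\frac1{|\chi(\DD/\Gamma')|}\sum_{s\in\Sigma/\Gamma'}\frac1{|\operatorname{Stab}_{\Gamma'}(s)|}.
\]
This number is unchanged on passing to a subgroup of finite index, so it does not depend on $\Gamma'$. It is additive in $\Sigma$.

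The group $\Gamma$ is cocompact and preserves $L$. It is therefore commensurable with the orthogonal group of any lattice in $L\otimes\Q$. In particular, density is preserved by any isometry of $L\otimes\Q$ that preserves $\DD$.

Let $\Sigma_D\subset\DD$ be the set of points of discriminant $D$. The computations below show that it is a finite union of $\Gamma$-orbits. For each family $\F$, put
\[
\nu_D(\F)=|\chi(\DD/\Gamma)|\cdot\operatorname{dens}\Sigma_D.
\]
In the ranges of Theorems~\ref{A} and~\ref{C}, $\Sigma_D$ contains no cone points, by Lemma~\ref{lem:cone}. By Proposition~\ref{prop:unif}, $\nu_D(\F)$ is then the number of members of $\F$ of discriminant $D$, up to isomorphism. Proposition~\ref{prop:orders} shows that no other orders occur and that
\begin{equation}\label{eq:count}
e_2(G_D)=\nu_D(\F_2),\qquad e_3(G_D)=\nu_D(\F_3)+\nu_D(\CC_G),\qquad e_3(A_D)=\nu_D(\CC_A).
\end{equation}

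\subsection{Eichler's formula}

For a discriminant $-n<0$, put $\epsilon_p(n)=0$ if $p$ divides the conductor of $\OO_{-n}$. Otherwise put $\epsilon_p(n)=1-\bigl(\frac{-n}p\bigr)$.

Let $\mathfrak O$ be a maximal order in the quaternion algebra over $\Q$ of discriminant $\mathfrak d\in\{2,3,6\}$. These orders have class number one. Eichler's theorem \cite[Ch.~30]{V} says that the number of $\mathfrak O^\times$-conjugacy classes of optimal embeddings $\OO_{-n}\to\mathfrak O$ is
\[
h(-n)\prod_{p\mid\mathfrak d}\epsilon_p(n).
\]
Following Gross \cite{G}, let $M=\{2\alpha-\operatorname{trd}\alpha:\alpha\in\mathfrak O\}$, with the reduced norm $q$. Taking the image of $\sqrt{-n}$ identifies optimal embeddings with primitive vectors of $M$ of norm $n$. The stabilizer of such a vector in $\mathfrak O^\times$ is $\OO_{-n}^\times$.

For $\mathfrak d=2,3$, the group $\mathfrak O^\times/\{\pm1\}$ has order $12$, respectively $6$. For $\mathfrak d=6$, the units of norm $-1$ exchange the two sheets of the hyperboloid $q=1$. The quotient of one sheet by the units of norm $1$ has signature $(0;2,2,3,3)$ \cite{V}. So $|\chi|=\frac16,\frac13,\frac13$ in the three cases.

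Consequently, the rays through the primitive vectors of norm $n$, on the sphere or on one sheet, have density
\begin{equation}\label{eq:eichler}
6\,\epsilon_2(n)\tilde h(-n),\qquad3\,\epsilon_3(n)\tilde h(-n),\qquad3\,\epsilon_2(n)\epsilon_3(n)\tilde h(-n)\qquad\text{for }\mathfrak d=2,\ 3,\ 6.
\end{equation}
We use the following standard maximal orders.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
\mathfrak d&\mathfrak O&M&q\\\hline
2&\Z\langle i,j,ij,\frac{1+i+j+ij}2\rangle,\ \ i^2=j^2=-1&M_2=\mathsf B&a_1^2+a_2^2+a_3^2\\
6&\Z\langle i,j,ij,\frac{1+i+j+ij}2\rangle,\ \ i^2=-1,\ j^2=3&M_6'=\mathsf B&a_1^2-3a_2^2-3a_3^2\\
3&\Z[\rho]\oplus\Z[\rho]j,\ \ j^2=-1&M_3=\Z\oplus\Z[\rho]&3a^2+4|b|^2\\
6&\Z[\rho]\oplus\Z[\rho]j,\ \ j^2=2&M_6=\Z\oplus\Z[\rho]&3a^2-8|b|^2
\end{array}
\]
In the last two rows, $j\rho=\bar\rho j$ and $(a,b)$ stands for $a\theta+2bj$. We now embed each $L$ in one of these lattices by a similarity, and compare the primitive vectors on each ray.

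\subsection{Proof of Theorem \ref{C}}

The map $(u,w)\mapsto(u,\theta w)$ embeds the lattice $L$ of $\CC_A$ in $M_3$, with $q=3Q$. Its image has index three and consists of the vectors whose norm is divisible by $3$. So a primitive vector of $M_3$ of norm $n$ spans a ray of discriminant $n/3$ if $3\mid n$, and of discriminant $3n$ otherwise. Since $|\chi(\DD/\Gamma)|=\frac13$, formula \eqref{eq:eichler} gives
\[
\nu_D(\CC_A)=\epsilon_3(3D)\,\tilde h(-3D)+\epsilon_3(D/3)\,\tilde h(-D/3),
\]
where the second term is present only if $D\equiv3,6\bmod9$. The factor $\epsilon_3(3D)$ is $1$ if $3\nmid D$ and $0$ otherwise. The factor $\epsilon_3(D/3)$ is $2$ if $D\equiv3\bmod9$ and $0$ if $D\equiv6\bmod9$. Now apply \eqref{eq:count}. \qed

\subsection{Proof of Theorem \ref{A}}

\paragraph{The family $\F_2$.}
We count primitive $a\in\Z^3$ with $a_1^2-3a_2^2-3a_3^2=D/4$. Modulo $4$, the left side is the number of odd coordinates. So there are no solutions if $D$ is odd or $16\mid D$.

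If $D\equiv4,8\bmod16$, the map $a\mapsto2a$ is a bijection onto the primitive vectors of $M_6'$ of norm $n=D$. If $D\equiv12\bmod16$, the solutions are exactly the primitive vectors of $M_6'$ of norm $n=D/4$. Since $|\chi(\DD/\Gamma)|=\frac16$,
\[
\nu_D(\F_2)=\tfrac12\,\epsilon_2(n)\epsilon_3(n)\,\tilde h(-n).
\]
In the first case $\epsilon_2(n)=1$. In the second, $\epsilon_2(n)$ is $2$ for $D\equiv12\bmod32$ and $0$ for $D\equiv28\bmod32$. Finally, $\epsilon_3(n)=0$ if $9\mid D$. Otherwise $\epsilon_3(n)=1+\bigl(\frac D3\bigr)=k(D)$, because $D$ is even. Thus $e_2(G_D)=k(D)m_2(D)$.

\paragraph{The family $\CC_G$.}
Put $\epsilon=\epsilon_2(3D)$. It is $0$ if $D\equiv0,4\bmod16$, and $1+\bigl(\frac D2\bigr)$ otherwise. When $3\mid D$ it equals $\epsilon_2(D/3)$. Here $(L,Q)=(M_2,3q)$ and $|\chi(\DD/\Gamma)|=\frac16$. So
\[
\nu_D(\CC_G)=\epsilon\,\tilde h(-D/3)\ \text{ if }3\mid D,\qquad \nu_D(\CC_G)=0\ \text{ otherwise.}
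\]

\paragraph{The family $\F_3$.}
The map $(u,w)\mapsto(u,3w)$ embeds $L$ in $M_6$, with $q=3Q$. Let $(a,b)\in M_6$ be primitive of norm $n$.
\begin{itemize}
\item If $3\mid b$, its ray has discriminant $n/3$. In this case $3\nmid a$, so $n\equiv3\bmod9$.
\item If $3\nmid b$, the primitive vector of $L$ on its ray is $(3a,b)$, and the discriminant is $3n$.
\end{itemize}
We claim that for $n\equiv3\bmod9$ the two kinds of ray have equal density.

For such $n$ we can write $b=\theta b_1$. Then $a^2+|b_1|^2\equiv n/3\equiv1\bmod3$. So exactly one of $a,b_1$ is divisible by $\theta$, and the first kind is the case $\theta\mid b_1$. The vector $(2,\theta)$ has norm $-12$, so the reflection in it preserves each sheet. This reflection is
\[
(a,b)\mapsto(a,b)+\bigl(a-\tfrac23\Tr(b\bar\theta)\bigr)(2,\theta).
\]
It preserves $M_6$, since $\Tr(\theta\Z[\rho])=3\Z$. For $b=\theta b_1$, the coefficient is $a-2\Tr b_1\equiv a-b_1\bmod\theta$. So modulo $\theta$ the reflection sends $(a,b_1)$ to $(b_1,a)$. It exchanges the two kinds, which proves the claim.

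Recall that $|\chi(\DD/\Gamma)|=\frac13$. If $3\nmid D$, only rays of the first kind occur, with $n=3D$. So $\nu_D(\F_3)$ is $\frac12\epsilon\,\tilde h(-3D)$ for $D\equiv1\bmod3$, and $0$ for $D\equiv2\bmod3$. In both cases this equals $k(D)m_3(D)$.

If $3\mid D$, only rays of the second kind occur, with $n=D/3$. We get $\nu_D(\F_3)=\tau\,\epsilon\,\tilde h(-D/3)$, where $\tau$ is $\epsilon_3(n)$, halved when $n\equiv3\bmod9$. Explicitly:
\[
\begin{array}{c|ccccc}
D&3\bmod9&6\bmod9&0\bmod27&9\bmod27&18\bmod27\\\hline
\tau&2&0&0&1/2&1
\end{array}
\]
Adding $\nu_D(\CC_G)$ gives $e_3(G_D)=(1+\tau)\,\epsilon\,h(-D/3)=k(D)m_3(D)$. \qed

\begin{rmk}
The excluded discriminant $D=12$ gives a check. The weighted counts for $\F_2,\CC_G,\F_3$ are $\frac13,\frac12,1$. The first two are the weights of $X_{12}$, which has orbifold order six. The third gives one point of order three. This agrees with the signature $(3,6,\infty)$ found in \cite{MT}.
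\end{rmk}

\section{Proof of Theorem \ref{B}}

At a point of $G_D$, the kernel of the polarization is $\Lambda^\vee/\Lambda\cong(\Z/6)^2$. The form $E$ induces a perfect alternating pairing on it. A self-adjoint $T$ satisfies $E(Tv,v)=0$, so it acts on this group as a scalar. Hence the annihilator of $\Lambda^\vee/\Lambda$ in $\OO_D$ is one of the $k(D)$ ideals $\bb_r$. By Theorem~\ref{A}, it suffices to show that $e_j(G_D(\bb_r))$ is independent of $r$.

We first use Galois conjugation, as in \cite{BM,Z}. Since $D$ is not a square, some field automorphism of $\C$ sends $\sqrt D$ to $-\sqrt D$. The gothic structure, the polarized surface $P$ and its endomorphisms are algebraic. So this automorphism permutes the points of $G_D$, and it preserves orbifold orders. An endomorphism that acts on $\omega$ by $\sqrt D$ becomes one that acts on the conjugate form by $-\sqrt D$. Restoring our normalization replaces $\bb_r$ by $\bb_{-r}$. Hence
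\[
e_j(G_D(\bb_r))=e_j(G_D(\bb_{-r})).
\]
If $k(D)\le2$, the possible values of $r$ form one orbit under $r\mapsto-r$, and we are done.

If $k(D)=4$, then $D\equiv1\bmod24$ and $r\in\{\pm1,\pm5\}$. By \S7, all orbifold points then lie in $\F_3$. At the point given by the primitive vector $(u,w)\in L$, the element $\sqrt D$ acts on $\Lambda$ by $\sm{u&-12\bar w\\2w&-u}$. So $(u+\sqrt D)/2$ acts by $\sm{u&-6\bar w\\w&0}$. This matrix maps $\Lambda^\vee=R\oplus\frac16R$ into $\Lambda$. Therefore $r\equiv u\bmod12$.

The vector $(4,1)\in L$ has $Q=-8$. The reflection in it is
\[
(u,w)\mapsto(u,w)+(u-3\Tr w)\,(4,1).
\]
It preserves $L$ and $\DD$, and it replaces $u$ by $5u-12\Tr w\equiv5u\bmod12$. So the subsets of $\Sigma_D$ with invariants $r$ and $5r$ have the same density. Both subsets are $\Gamma$-invariant and contain no cone points. Hence they consist of the same number of $\Gamma$-orbits. Since $-1$ and $5$ generate $(\Z/12)^\times$, all four counts agree. \qed

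\end{document}
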